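\documentclass[11pt]{amsart}
\usepackage{fullpage,booktabs,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mtrans}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\espec}{Esp}
\DeclareMathOperator{\spec}{Sp}
\DeclareMathOperator{\QSym}{QSym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\syt}{SYT}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A short proof of the expansion of Hall-Littlewood polynomials in
Hivert's basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Loehr, Serrano, and Warrington that
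expands the Hall-Littlewood polynomial $P_\lambda(t)$ in Hivert's
quasisymmetric Hall-Littlewood polynomials $G_\beta(t)$. Each standard tableau
contributes a product of linear factors to $P_\lambda(t)$, and the change of
basis is performed one factor at a time. The argument yields:
\begin{enumerate}
\item the expansion of any skew polynomial $P_{\lambda/\mu}(t)$ in the
$G_\beta(q)$, with $q$ independent of $t$;
\item as by-products, the fundamental expansion of $P_{\lambda/\mu}(t)$ and
the $G$-expansions of the fundamental and monomial bases.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The inclusion of the ring $\Sym$ of symmetric functions in the ring $\QSym$ of
quasisymmetric functions relates several well-known bases. In $\Sym$, the
Hall-Littlewood polynomials $P_\lambda(t)$~\cite{littlew,Macd} pass from the
Schur functions at $t=0$ to the monomial symmetric functions at $t=1$. In
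$\QSym$, Hivert's polynomials $G_\beta(t)$~\cite{hivert} pass from Gessel's
fundamental basis $F_\beta$~\cite{gessel} to the monomial basis $M_\beta$. The
main theorem of Loehr, Serrano, and Warrington~\cite[\S5.3]{LSW} expresses the
first family in terms of the second. The coefficients are sums of explicit
products, indexed by standard tableaux.

The proof in~\cite{LSW}, which is the only one we know of, goes through the
$F$ basis in four stages. The products in Macdonald's tableau formula are
multiplied out, giving signed objects called starred tableaux. A bijection on
these objects gives the $F$-expansion of $P_\lambda(t)$. The matrix expressing
the $G_\beta(t)$ in the $F$ basis is inverted by a sign-reversing involution.
Finally the two matrices are multiplied, and a case analysis gathers the stars
back into products. Bhattacharya~\cite{bhat} has recently used starred tableaux
and the same gathering step to compute principal specializations of
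$P_{\lambda/\mu}(t)$; see Remark~\ref{rem:bhat}.

We show that Macdonald's products never have to be taken apart. Write a
monomial as $x_{w_1}\cdots x_{w_n}$ with $w_1\leq\cdots\leq w_n$, and let
$\eps_j\in\{0,1\}$ record whether $w_j<w_{j+1}$. The coefficient of this
monomial in $G_\beta(q)$ is a product whose $j$th factor is either $\eps_j$ or
of the form $1-q^r\eps_j$. Its coefficient in $P_\lambda(t)$ is a sum, over
standard tableaux, of products whose $j$th factor is of the form $a+b\eps_j$.
The change of basis therefore comes down to the identity
\begin{equation}\label{eq:split}
 a+b\eps=a\,(1-q^r\eps)+(b+q^ra)\,\eps.
\end{equation}
No starred tableaux, intermediate basis, or matrix inversion is needed. We
quote only the monomial expansions of $P$ and $G$, due to Macdonald and Hivert,
and we use no result of~\cite{LSW}. Our results are as follows.

\begin{enumerate}
\item \emph{$G$-expansion of the $P$ basis.} Theorem~\ref{thm:main} expands
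$P_{\lambda/\mu}(t)$ in the $G_\beta(q)$. The theorem of Loehr, Serrano, and
Warrington is the case $\mu=\emptyset$, $q=t$, and is stated in its original
form as Corollary~\ref{cor:LSW}.

\item \emph{The intermediate expansions.} The $F$-expansion of
$P_{\lambda/\mu}(t)$ and the $G$-expansions of $F_\alpha$ and $M_\alpha$, all
given in~\cite{LSW}, are read off in Corollaries~\ref{cor:PF}
and~\ref{cor:FM}. They play no part in the main proof.
\end{enumerate}

\begin{remark}\label{rem:credit}
Products of $n-1$ linear factors were used systematically by Lascoux, Novelli,
and Thibon~\cite[\S\S3--4]{LNT}. They model the degree $n$ parts of $\QSym$ and
its dual by Grassmann algebras, note that Hivert's dual basis factors there,
and show that the pairing of two products is again a product.
Lemma~\ref{lem:product} below is an elementary variant of this, and the idea
behind it is theirs. Standardization is classical; see~\cite{gessel}
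and~\cite[\S7.19]{EC2}. The weight of a cell, its invariance under
standardization, and the three kinds of position that we distinguish all appear
in~\cite{LSW}. Corteel, Mandelshtam, and Roberts~\cite[\S\S2--3]{CMR} use a
similar product over positions for a different family, the quasisymmetric
Macdonald polynomials, and multiply it out to reach the $F$ basis. Our
contribution is to put Macdonald's formula in the factored
form~\eqref{eq:P-words} and to pass to Hivert's basis directly in that form.
\end{remark}

Notation is fixed in \S\ref{sec:review}, and the two quoted formulas are stated
in \S\ref{sec:known}. The proof occupies \S\ref{sec:Gexp}, and the by-products
are collected in \S\ref{sec:other}.

\section{Review of Quasisymmetric Bases and Tableaux}
\label{sec:review}

Fix integers $N\geq n\geq1$, and write $[p]=\{1,\ldots,p\}$. We work with
polynomials in $x_1,\ldots,x_N$ over $\mathbb{Q}(q,t)$. For a family $X$ and a
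basis $Y$, the entry $\Mtrans(X,Y)_{\alpha,\beta}$ of the \emph{transition
matrix} is the coefficient of $Y_\beta$ in $X_\alpha$.

\subsection{Compositions and Words}

The map
$\beta\mapsto\sub(\beta)=\{\beta_1,\beta_1+\beta_2,\ldots\}\setminus\{n\}$
identifies the set $\Comp_n$ of compositions of $n$ with the set of subsets of
$[n-1]$. We write $A=\sub(\alpha)$ and $B=\sub(\beta)$, and a product over
$j\notin B$ runs over $[n-1]\setminus B$. Put
\[ r_j(B)=1+|B\cap[j-1]|. \]
If $[n]$ is cut into consecutive blocks of sizes $\beta_1,\beta_2,\ldots$, then
$j$ lies in block number $r_j(B)$.

Let $W$ be the set of words $w=w_1\cdots w_n$ with
$1\leq w_1\leq\cdots\leq w_n\leq N$, and let $x^w=x_{w_1}\cdots x_{w_n}$. For
$j\in[n-1]$, set $\eps_j=\eps_j(w)=1$ if $w_j<w_{j+1}$, and $\eps_j=0$
otherwise. The \emph{monomial} and \emph{fundamental} quasisymmetric
polynomials are
\begin{equation}\label{eq:MF}
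 M_\alpha=\sum_{w\in W}x^w\prod_{j\in A}\eps_j\prod_{j\notin A}(1-\eps_j),
 \qquad
 F_\alpha=\sum_{w\in W}x^w\prod_{j\in A}\eps_j.
\end{equation}

\subsection{Tableaux}
\label{subsec:tableaux}

We draw partitions with the longest row on top, and write $\nu'_k$ for the
length of column $k$ of $\nu$. Let $\lambda/\mu$ be a skew shape with $n$
cells. A \emph{horizontal strip} is a skew shape with at most one cell in each
column. A \emph{semistandard tableau} $T$ of shape $\lambda/\mu$ is a chain of
partitions $\mu=\nu^0\subseteq\cdots\subseteq\nu^N=\lambda$ in which each
$\nu^v/\nu^{v-1}$ is a horizontal strip. The cells of this strip have entry
$v$, and $x^T=\prod_c x_{T(c)}$. The set $\syt(\lambda/\mu)$ of \emph{standard
tableaux} consists of those whose entries are $1,\ldots,n$.

Given $S\in\syt(\lambda/\mu)$, let $c_j$ be the cell with entry $j$, and let
$k_j$ be its column. We call $j\in[n-1]$ a
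\[
 \text{\emph{descent} if } k_{j+1}\leq k_j,\qquad
 \text{\emph{step} if } k_{j+1}=k_j+1,\qquad
 \text{\emph{jump} if } k_{j+1}\geq k_j+2.
\]
The cell $c_{j+1}$ cannot be weakly above and weakly left of $c_j$. Nor can it
be strictly below and strictly right of $c_j$, since the cell in the row of
$c_j$ and the column of $c_{j+1}$ would then have an entry strictly between $j$
and $j+1$. So the descents form the usual set $\Des(S)$ of those $j$ for which
$c_{j+1}$ is in a lower row than $c_j$.

If $k=k_j>1$, the \emph{weight} of $c_j$ is
\begin{equation}\label{eq:wt}
 \wt(c_j)=\sigma'_{k-1}-\sigma'_k,\qquad\text{where }
 \sigma=\mu\cup\{c_1,\ldots,c_{j-1}\}.
\end{equation}
Column $k$ of $\sigma$ ends just above $c_j$. Hence $\wt(c_j)$ counts the cells
of column $k-1$, weakly below $c_j$, that lie in $\mu$ or have entry less than
$j$; this is the definition in~\cite[\S3.5]{LSW}. Set $\tau_j=t^{\wt(c_j)}$ if
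$k_j>1$, and $\tau_j=0$ if $k_j=1$.

\section{Review of the Monomial Expansions}
\label{sec:known}

The reader may take the two formulas in this section as the definitions of $P$
and $G$.

\subsection{$\boldsymbol{\Mtrans(P,m)}$}

For a horizontal strip $\rho/\nu$, let
\begin{equation}\label{eq:psi}
 \psi_{\rho/\nu}=\prod_k\bigl(1-t^{\nu'_{k-1}-\nu'_k}\bigr),
\end{equation}
where $k$ runs over the integers $k>1$ such that the strip meets column $k$
but not column $k-1$. For a semistandard tableau $T$, let $\psi_T$ be the
product of $\psi_{\rho/\nu}$ over the strips of $T$.

\begin{theorem}[{Macdonald~\cite[\S III.5, (5.11$'$)]{Macd}}]\label{thm:Macd}
For every skew shape, $P_{\lambda/\mu}(t)=\sum_T\psi_T\,x^T$, where $T$ runs
over the semistandard tableaux of shape $\lambda/\mu$.
\end{theorem}

\subsection{$\boldsymbol{\Mtrans(G,M)}$}

\begin{theorem}[{Hivert~\cite[eq.~(105)]{hivert}}]\label{thm:Hivert}
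For every $\beta\in\Comp_n$,
\[ G_\beta(q)=\sum_{\alpha:\,A\supseteq B}M_\alpha\prod_i(1-q^i)^{p_i-1}, \]
where $p_i$ is the number of parts of $\alpha$ into which the part $\beta_i$ is
cut.
\end{theorem}

This expansion is unitriangular, so the $G_\beta(q)$ form a basis of the
quasisymmetric polynomials of degree $n$. Exactly $p_i-1$ elements
$j\in A\setminus B$ have $r_j(B)=i$, so the theorem can be written
\begin{equation}\label{eq:G-words}
 G_\beta(q)=\sum_{w\in W}x^w\prod_{j\in B}\eps_j
 \prod_{j\notin B}\bigl(1-q^{r_j(B)}\eps_j\bigr).
\end{equation}
Multiplying out the second product gives the equivalent $F$-expansion
\cite[Theorem~6.6]{hivert}, which is the form used in~\cite{LSW}. Thus the two
proofs start from the same facts.

\section{$G$-expansion of Skew Hall-Littlewood Polynomials}
\label{sec:Gexp}

\subsection{Products of Linear Factors}

\begin{lemma}\label{lem:product}
For all scalars $a_1,b_1,\ldots,a_{n-1},b_{n-1}$,
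\[
 \sum_{w\in W}x^w\prod_{j=1}^{n-1}(a_j+b_j\eps_j)
 =\sum_{\beta\in\Comp_n}G_\beta(q)\prod_{j\notin B}a_j
 \prod_{j\in B}\bigl(b_j+q^{r_j(B)}a_j\bigr).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:G-words}, it suffices to prove the case $p=n-1$ of
\[
 \prod_{j=1}^{p}(a_j+b_j\eps_j)=\sum_{B\subseteq[p]}\;
 \prod_{j\in[p]\setminus B}a_j\bigl(1-q^{r_j(B)}\eps_j\bigr)
 \prod_{j\in B}\bigl(b_j+q^{r_j(B)}a_j\bigr)\eps_j.
\]
This is trivial for $p=0$. To pass from $p-1$ to $p$, multiply the term indexed
by $B\subseteq[p-1]$ by $a_p+b_p\eps_p$, split as in~\eqref{eq:split} with
$r=r_p(B)$. Since $r_j(B)=r_j(B\cup\{p\})$ for all $j\leq p$, the two resulting
terms are those indexed by $B$ and $B\cup\{p\}$.
\end{proof}

\subsection{$\boldsymbol{\Mtrans(P,G)}$}

For $S\in\syt(\lambda/\mu)$, $B\subseteq[n-1]$, and $j\in[n-1]$,
Table~\ref{tab:factors} defines a linear polynomial $f_j(\eps)$, depending on
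$S$, and a scalar $\kappa_j(S,B)$.

\begin{table}[ht]
\centering
\caption{The factors attached to position $j$ of $S$. Here $r=r_j(B)$.}
\label{tab:factors}
\begin{tabular}{@{}lccc@{}}\toprule
 & $f_j(\eps)$ & $\kappa_j(S,B)$ for $j\notin B$
 & $\kappa_j(S,B)$ for $j\in B$\\ \midrule
descent & $(1-\tau_{j+1})\,\eps$ & $0$ & $1-\tau_{j+1}$\\
step & $1-\tau_{j+1}\,\eps$ & $1$ & $q^r-\tau_{j+1}$\\
jump & $1-\tau_{j+1}$ & $1-\tau_{j+1}$ & $q^r(1-\tau_{j+1})$\\ \bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
For every skew shape $\lambda/\mu$ with $n$ cells,
\[
 P_{\lambda/\mu}(t)=\sum_{\beta\in\Comp_n}G_\beta(q)
 \sum_{S\in\syt(\lambda/\mu)}(1-\tau_1)\prod_{j=1}^{n-1}\kappa_j(S,B).
\]
\end{theorem}

\begin{proof}
Given a semistandard tableau $T$, list its cells as $c_1,\ldots,c_n$, taking
the strips in order and each strip from left to right. This defines a standard
tableau $S$ and a word $w\in W$ with $w_j=T(c_j)$. The map $T\mapsto(S,w)$ is
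the usual standardization. It is a bijection onto the pairs such that
$\eps_j=1$ at every descent $j$ of $S$, since this condition says that cells
with equal letters are listed in strictly increasing columns.

Consider a cell $c_j$ in column $k>1$, and let $\rho/\nu$ be the strip of $T$
containing it. A cell of this strip in column $k-1$ can only be $c_{j-1}$, so
there is one exactly when $j-1$ is a step with $\eps_{j-1}=0$. In that case
$c_j$ contributes no factor to~\eqref{eq:psi}. Otherwise the shape $\sigma$
in~\eqref{eq:wt} differs from $\nu$ only in columns to the left of $k-1$, so
$c_j$ contributes $1-t^{\wt(c_j)}=1-\tau_j$. A cell $c_j$ in column $1$
contributes $1=1-\tau_j$. Thus $\psi_T$ is the product of all the $1-\tau_j$,
omitting those for which $j-1$ is a step with $\eps_{j-1}=0$. In other words,
$\psi_T=(1-\tau_1)\prod_j f_j(\eps_j)$. This product vanishes if $\eps_j=0$ at
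some descent, so we may sum over all pairs $(S,w)$, and
Theorem~\ref{thm:Macd} becomes
\begin{equation}\label{eq:P-words}
 P_{\lambda/\mu}(t)=\sum_{S\in\syt(\lambda/\mu)}(1-\tau_1)
 \sum_{w\in W}x^w\prod_{j=1}^{n-1}f_j(\eps_j).
\end{equation}
Apply Lemma~\ref{lem:product} to the inner sum. If $f_j(\eps)=a+b\eps$, then
the last two columns of Table~\ref{tab:factors} are $a$ and $b+q^ra$, and the
theorem follows.
\end{proof}

We now restate the case $\mu=\emptyset$, $q=t$ in the notation of~\cite{LSW}.
Let $\spec(S)$ be the set of cells outside column $1$. Let $\espec(S)$ be the
set of cells $c_{j+1}$ such that $c_j$ lies in the preceding column and in a
weakly lower row. By \S\ref{subsec:tableaux}, $c_{j+1}\in\espec(S)$ if and only
if $j$ is a step. For $j\in B$, let $m_j=|B\cap[j]|$, which equals $r_j(B)$.
Let $m'_j=m_j$ if $j\in B\setminus\Des(S)$, and $m'_j=0$ otherwise.

\begin{corollary}[{Loehr, Serrano, and Warrington~\cite[\S5.3]{LSW}}]
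\label{cor:LSW}
For every partition $\lambda$ of $n$ and every $\beta\in\Comp_n$, the
coefficient of $G_\beta(t)$ in $P_\lambda(t)$ is
\[
 \sum_{\substack{S\in\syt(\lambda)\\ \Des(S)\subseteq\sub(\beta)}}\;
 \prod_{\substack{j\in\sub(\beta):\\ c_{j+1}\in\espec(S)}}
 \bigl(t^{m_j}-t^{\wt(c_{j+1})}\bigr)
 \prod_{\substack{j\in[n-1]:\\ c_{j+1}\in\spec(S)\setminus\espec(S)}}
 t^{m'_j}\bigl(1-t^{\wt(c_{j+1})}\bigr).
\]
\end{corollary}

\begin{proof}
Here $\tau_1=0$. The zero in Table~\ref{tab:factors} imposes the condition
$\Des(S)\subseteq B$. The steps give the first product. The descents and jumps
give the second, except for the descents into column $1$, which contribute $1$.
\end{proof}

\begin{example}
Take $\lambda=31$ and $q=t$. The three standard tableaux, with their rows
separated by a slash, contribute as follows.
\[
\begin{array}{lll}\toprule
 S & \prod_j f_j(\eps_j) & \text{contribution to }P_{31}(t)\\ \midrule
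 123/4 & (1-t\eps_1)(1-t\eps_2)\,\eps_3 & G_{31}\\
 124/3 & (1-t\eps_1)\,\eps_2\,(1-t) & (1-t)G_{22}+t^2(1-t)G_{211}\\
 134/2 & \eps_1(1-t^2\eps_2)(1-t\eps_3) & G_{13}+(t^2-t)G_{121}\\ \bottomrule
\end{array}
\]
In the last row, the first two factors already have the form required
by~\eqref{eq:G-words}, and the third splits as
$1-t\eps_3=(1-t^2\eps_3)+(t^2-t)\eps_3$. The total agrees with the matrix
$\Mtrans(P,G)$ in the appendix of~\cite{LSW}.
\end{example}

\begin{example}
For $\lambda=21$, the two products are $(1-t\eps_1)\eps_2$ and
$\eps_1(1-t^2\eps_2)$. Hence
\[ P_{21}(t)=G_{21}(q)+G_{12}(q)+\bigl((q-t)+(q^2-t^2)\bigr)G_{111}(q). \]
Setting $q=0$, $q=t$, and $q=1$ gives the expansions in the $F$, $G(t)$, and
$M$ bases.
\end{example}

\begin{remark}\label{rem:bhat}
For $\beta=(1^n)$ we have $B=[n-1]$ and $r_j(B)=j$. The inner sum in
Theorem~\ref{thm:main} is then, term by term, the second sum in Bhattacharya's
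formula~\cite[Theorem~2.5]{bhat} for the normalized principal specialization of
$\omega P_{\lambda/\mu}(t)$, where $\omega$ is the usual involution of $\Sym$.
So this coefficient, with a skew shape and two parameters, already appears in
his work. We have not seen the two-parameter formula for general $\beta$ stated
elsewhere.
\end{remark}

\section{Further Transition Matrices}
\label{sec:other}

\subsection{$\boldsymbol{\Mtrans(P,F)}$}

A \emph{starred standard tableau} is a pair $(S,E)$ with
$S\in\syt(\lambda/\mu)$ and $E\subseteq\spec(S)$. Let $\Asc'(S,E)$ be the
composition whose subset consists of the descents of $S$ and the steps $j$ with
$c_{j+1}\in E$.

\begin{corollary}[{\cite[Theorem~19]{LSW}}]\label{cor:PF}
For every skew shape $\lambda/\mu$,
\[ P_{\lambda/\mu}(t)=\sum_{(S,E)}(-1)^{|E|}\,
 t^{\sum_{c\in E}\wt(c)}\,F_{\Asc'(S,E)}. \]
\end{corollary}

\begin{proof}
Multiply out the factors in~\eqref{eq:P-words}, letting $E$ be the set of cells
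$c_j$ for which the term containing $\tau_j$ is chosen. Only sets
$E\subseteq\spec(S)$ contribute, since $\tau_j=0$ in column $1$. The resulting
term contains $\eps_j$ exactly when $j$ is a descent, or a step with
$c_{j+1}\in E$. Now use~\eqref{eq:MF}.
\end{proof}

\subsection{$\boldsymbol{\Mtrans(F,G)}$ and $\boldsymbol{\Mtrans(M,G)}$}

\begin{corollary}[{\cite[\S\S5.1--5.2]{LSW}}]\label{cor:FM}
For every $\alpha\in\Comp_n$,
\[
 F_\alpha=\sum_{\beta:\,B\supseteq A}G_\beta(q)
 \prod_{j\in B\setminus A}q^{r_j(B)},
 \qquad
 M_\alpha=\sum_{\beta:\,B\supseteq A}G_\beta(q)
 \prod_{j\in B\setminus A}\bigl(q^{r_j(B)}-1\bigr).
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:product} to~\eqref{eq:MF}. For $j\in A$, take
$(a_j,b_j)=(0,1)$. For $j\notin A$, take $(a_j,b_j)=(1,0)$ in the case of
$F_\alpha$ and $(a_j,b_j)=(1,-1)$ in the case of $M_\alpha$.
\end{proof}

As noted in~\cite{LSW}, the first of these formulas is dual to Hivert's ribbon
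expansion of his noncommutative Hall-Littlewood functions~\cite{hivert}.

\end{document}
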